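# Conditional Expected Rewards by Restarting: A Short Proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baier, Klein, Klüppelholz and Wunderlich showed how to maximize the expected accumulated reward in a finite Markov decision process under a reachability condition. This paper gives short proofs of their three main theorems. We obtain (i) a polynomial-time finiteness test with an explicit upper bound, (ii) the optimal value and an optimal scheduler from one classical stochastic shortest path problem of exponential size, with no search over thresholds, and (iii) PSPACE-completeness of the threshold problem in the acyclic case. The reduction used for (iii) also shows that the general threshold problem is EXPTIME-complete.

## 1 Introduction

In a stochastic shortest path problem, one steers a Markov decision process (MDP) to a goal so that the expected accumulated reward is optimal. If only schedulers that reach the goal almost surely compete, the problem is solvable in polynomial time [4, 7]. When the goal may be missed, it is natural to condition on reaching it. Baier, Klein, Klüppelholz and Wunderlich [3] studied the resulting value $\mathbb{CE}^{\max}$: the supremum of the expected reward accumulated until a set $F$ is reached, given that a set $G$ is visited.

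Their proof first uses countable MDPs to restrict the class of schedulers. From convergence rates and a continuity argument it derives a *saturation point*, a reward level beyond which no memory is needed. It then decides thresholds by one linear program per reward level, and embeds that procedure in a level-wise scheduler improvement. We replace this chain by one exchange argument and one restart construction.

**Example 1.1.** The following MDP is the running example of [3]. With probability $1/2$ it moves to the goal with reward $\rho$, and otherwise to a state $b$. In $b$ one may exit to the goal or gamble. Gambling earns reward 1 and then returns to $b$ or fails, each with probability $1/2$. Exiting after $n$ gambles gives the conditional expectation $\rho+(n-\rho)/(2^n+1)$, which is largest for $n=\rho+2$.

Conditioning can be simulated by restarting after each failure, but then the rewards of failed attempts are counted too. For instance, gambling forever has conditional expectation $\rho$, yet earns $\rho+2$ with restarts. The remedy is to keep the reward in a counter that is paid on success and erased on failure. It remains to bound this counter. ∎

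We prove the following theorems.

**Theorem 1 (Finiteness and upper bound).** *One can decide in polynomial time whether $\mathbb{CE}^{\max}$ is finite and, if it is, compute an upper bound for it.*

**Theorem 2 (Threshold problem).** *For each ${\bowtie}\in\{>,\geq,<,\leq\}$, deciding $\mathbb{CE}^{\max}\bowtie\vartheta$ for a given rational $\vartheta$ is PSPACE-complete for acyclic MDPs and EXPTIME-complete in general.*

**Theorem 3 (Optimal schedulers).** *If $\mathbb{CE}^{\max}$ is finite, a deterministic finite-memory scheduler attains it. The value and such a scheduler can be computed in exponential time.*

These statements contain Theorems 1–3 of [3] and add to them in two places. In [3], the upper bound takes pseudo-polynomial time in general, and the complexity of the cyclic threshold problem is left open between PSPACE and EXPTIME.

Section 3 proves Theorem 1. Section 4 proves Theorem 3 and the upper bounds in Theorem 2. The appendix contains the normal form transformation and the lower bounds. We use only two classical facts about MDPs and the hardness of two combinatorial games. No result of [3] is assumed.

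**Related work.** The finiteness criterion, the idea of the normal form and the scheduler $\mathfrak M$ of Section 4 come from [3]. Saturation points appear there and earlier in [6]. Restarts were introduced for conditional probabilities in [2]; see [5] for a recent alternative. A counter with postponed payment is combined with restarts already in [3], but some failed attempts are still paid, so only an upper bound results.

The closest later treatment is by Piribauer and Baier [11]. They relate conditional expectations to the function $V$ of Section 4 and compute $V$, for a fixed threshold, by a linear program over state-reward pairs. Our upper bound uses their idea of separating the part of a run in which the goal can still be avoided. To our recollection, Piribauer's thesis [10] also reduces problems of this kind to weighted reachability in an exponential unfolding. We could not consult it and claim no priority for that step.

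The PSPACE lower bounds for partial expectations in [11, 12] rest on the reduction in [3]. Ours is independent of it. Replacing an opponent by chance follows Haase and Kiefer [8], and a quadratic penalty for missing a target underlies the hardness result for variance in [13]. The new ingredient is a way to produce such a penalty exactly from a conditional expectation.

## 2 Preliminaries

An MDP $\mathcal M=(S,\mathit{Act},P,s_{\mathit{init}},\mathit{rew})$ has finitely many states and actions, rational transition probabilities $P(s,\alpha,t)$ and rewards $\mathit{rew}(s,\alpha)\in\mathbb N$. Numbers are written in binary. A *pair* $(s,\alpha)$ consists of a state and an action enabled in it. A *trap* is a state with no enabled action. We write $W$ for the largest reward of a pair and $X$ for the total reward of a maximal path.

Schedulers may use the history and randomization. A scheduler is *proper* from $s$ if, started in $s$, it reaches a trap almost surely. It then remains proper after every history of positive probability. An *end component* is a strongly connected sub-MDP without traps. It is *positive* if one of its pairs has positive reward.

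**Fact 2.1** ([1, Ch. 10]). *Under any scheduler, the pairs that an infinite path takes infinitely often almost surely form an end component. The maximal end components, and the states from which some scheduler reaches a given set almost surely, are computable in polynomial time.*

**Fact 2.2** (Classical stochastic shortest paths [4, 7]). *Let an MDP have non-negative rational rewards, a proper scheduler from each state, and no positive end component. Then one memoryless deterministic scheduler is proper from every state and maximizes, from every state, the expected total reward among proper schedulers. Its values are finite. The scheduler and its values are computable in polynomial time.*

Fact 2.2 also covers non-negative payoffs received on entering traps, and hence probabilities of reaching traps. Indeed, the expected payoff of a step can be charged to the pair taken, and a pair that may enter a trap lies in no end component.

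Let $F,G\subseteq S$. A scheduler is *admissible* if $\Pr(\Diamond G)>0$ and $\Pr(\Diamond F\mid\Diamond G)=1$. The value $\mathbb{CE}^{\max}$ is the supremum, over admissible schedulers, of the expected reward accumulated until the first visit to $F$, conditioned on $\Diamond G$. As in [3], we assume that an admissible scheduler exists. We also assume $s_{\mathit{init}}\notin F$, since otherwise the value is 0.

## 3 Finiteness and upper bound

**Normal form.** An MDP is in *normal form* if:

- **(N1)** its only traps are a state $\mathit{goal}\neq s_{\mathit{init}}$ and possibly a state $\mathit{fail}$, and all states are reachable from $s_{\mathit{init}}$;
- **(N2)** there is a proper scheduler from each state;
- **(N3)** $\mathit{goal}$ is reachable from every state that has an action of positive reward.

For a scheduler $\sigma$, define the goal probability and the *partial expectation* by
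$$y_s^\sigma=\Pr{}^\sigma_s(\Diamond\mathit{goal}),\qquad \mathit{PE}^\sigma_s=\mathbb E^\sigma_s\big[X\cdot\mathbf 1_{\Diamond\mathit{goal}}\big].$$
We omit the index $s_{\mathit{init}}$, and put $\mathbb{CE}^\sigma=\mathit{PE}^\sigma/y^\sigma$ if $y^\sigma>0$.

**Lemma 3.1.** *From $(\mathcal M,F,G)$ one can construct in polynomial time an MDP in normal form such that $\mathbb{CE}^{\max}$ is the supremum of $\mathbb{CE}^\sigma$ over its proper schedulers with $y^\sigma>0$. Each such scheduler translates, using three more bits of memory, into an admissible scheduler with the same conditional expectation. The construction preserves acyclicity, and the translation preserves determinism.*

The proof is in Appendix A. From now on, $\mathcal M$ is in normal form.

**Checking finiteness.** Let $z_s$ be the minimum of $y^\sigma_s$ over proper schedulers. It is obtained from Fact 2.2 by maximizing the probability of $\mathit{fail}$. Call a pair $(s,\alpha)$ *avoiding* if $\sum_tP(s,\alpha,t)z_t=0$, and call a path avoiding if all its pairs are. Let $\mu>0$ be the least value of this sum over the non-avoiding pairs.

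If there is no positive end component, let $K$ be the largest expected total reward of a proper scheduler from any state. It too is given by Fact 2.2.

**Proposition 3.2.** *We have $\mathbb{CE}^{\max}=\infty$ if*

- *(a) there is a positive end component, or*
- *(b) some avoiding path from $s_{\mathit{init}}$ contains a cycle of positive reward.*

*Otherwise $\mathbb{CE}^{\max}\leq U:=|S|W+K/\mu$.*

*Proof.* In cases (a) and (b), let $s$ be a state at which the component or cycle earns a positive reward. By (N3), fix a path $\varrho$ from $s$ to $\mathit{goal}$. Let $k\in\mathbb N$ be arbitrary.

In case (a), fix a path $\pi$ from $s_{\mathit{init}}$ to $s$ and try to follow it. Then choose actions of the component uniformly at random until the run is in $s$ with reward at least $k$, which happens almost surely. Finally try to follow $\varrho$. After any deviation from $\pi$ or $\varrho$, use a proper scheduler. The result is a proper scheduler $\sigma$ with
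$$\mathbb{CE}^\sigma\geq\mathit{PE}^\sigma\geq k\cdot\mathrm{prob}(\pi)\cdot\mathrm{prob}(\varrho).$$

In case (b), repeating the cycle gives an avoiding path from $s_{\mathit{init}}$ to $s$ with reward at least $k$. Try to follow it. A deviation leads to a state $t$ with $z_t=0$, from which we go to $\mathit{fail}$ almost surely. If the path is completed, try to follow $\varrho$, using a proper scheduler after a deviation. The goal is reached with positive probability, and only with reward at least $k$. So $\mathbb{CE}^\sigma\geq k$.

Now suppose that neither case applies. On an avoiding path from $s_{\mathit{init}}$, a state at which a positive reward is earned never recurs. Such a path therefore has reward at most $|S|W$.

Let $\sigma$ be proper, and condition on a history that ends with the first choice of a non-avoiding pair. The conditional probability $y$ of reaching $\mathit{goal}$ is at least $\mu$. The conditional expectation of $X\cdot\mathbf 1_{\Diamond\mathit{goal}}$ is at most
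$$|S|W\cdot y+K\ \leq\ U\cdot y .$$
Since $z_{\mathit{goal}}=1$, every path to $\mathit{goal}$ begins with exactly one such history. Summing over them gives $\mathit{PE}^\sigma\leq Uy^\sigma$. ∎

Condition (a) is checked on the maximal end components, and (b) on the strongly connected components of the graph of avoiding pairs. This proves Theorem 1.

## 4 Computing optimal schedulers and deciding thresholds

Throughout this section, $\mathbb{CE}^{\max}$ is finite.

**Saturation.** Let $p_s$ be the maximum of $y_s^\sigma$ over proper schedulers. Every pair satisfies
$$p_s\ \geq\ \sum_tP(s,\alpha,t)\,p_t .$$
Call the pair *tight* if equality holds. Let $\delta>0$ be the least difference between the two sides over the non-tight pairs, with $\delta=1$ if there are none. The memoryless proper scheduler that attains all $p_s$ uses only tight pairs. Hence Fact 2.2 applies to the sub-MDP of tight pairs.

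Under any proper scheduler of this sub-MDP, the $p$-value of the current state is a bounded martingale that ends in 1 or 0. So whenever a pair $(s,\alpha)$ is taken, the conditional probability of reaching $\mathit{goal}$ is exactly $p_s$. The partial expectation of such a scheduler is therefore its expected total reward for the rewards $p_s\cdot\mathit{rew}(s,\alpha)$.

Fact 2.2 now yields a memoryless deterministic proper scheduler $\mathfrak M$ that maximizes the partial expectation among proper schedulers using only tight pairs. Put
$$e_s=\mathit{PE}_s^{\mathfrak M},\qquad \wp=\lceil U+K/\delta\rceil .$$
For a scheduler $\sigma$, let $\sigma'$ follow $\sigma$ while the accumulated reward is below $\wp$, and $\mathfrak M$ afterwards. If $\sigma$ is proper, so is $\sigma'$.

**Proposition 4.1.** *If $\sigma$ is proper and $y^\sigma>0$, then $y^{\sigma'}>0$ and $\mathbb{CE}^{\sigma'}\geq\mathbb{CE}^\sigma$.*

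*Proof.* As $\mathfrak M$ maximizes the goal probability, $y^{\sigma'}\geq y^\sigma>0$. Let $\vartheta=\mathbb{CE}^\sigma\leq U$ and $Y=(X-\vartheta)\mathbf 1_{\Diamond\mathit{goal}}$. Then $\mathbb E^\sigma[Y]=0$, and we must show $\mathbb E^{\sigma'}[Y]\geq0$.

Let $\tau$ follow $\sigma$ until $\sigma$ first selects a non-tight pair $(s,\alpha)$ with accumulated reward $r\geq\wp$. At that moment $\tau$ switches to $\mathfrak M$ instead. Conditioned on this history, the expectation of $Y$ under $\sigma$ is at most
$$(r-\vartheta)(p_s-\delta)+K\ \leq\ (r-\vartheta)p_s,$$
because $r-\vartheta\geq K/\delta$. Switching gives $(r-\vartheta)p_s+e_s$, which is no smaller. Thus $\mathbb E^\tau[Y]\geq0$.

The scheduler $\tau$ is proper, and uses only tight pairs once the reward is at least $\wp$. So when it first has a reward $r\geq\wp$, in some state $s$, the conditional expectation of $Y$ is at most $(r-\vartheta)p_s+e_s$. This is what $\sigma'$ obtains, and the two schedulers agree until then. Hence $\mathbb E^{\sigma'}[Y]\geq\mathbb E^\tau[Y]\geq 0$. ∎

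**The restart MDP.** The MDP $\mathcal N$ has states $(s,r)$ for $s\in S$ and $0\leq r\leq\wp+W$, and starts in $(s_{\mathit{init}},0)$. Call $(s,r)$ a *border state* if $s$ is a trap or $r\geq\wp$.

- In a state $(s,r)$ that is not a border state, each action $\alpha$ of $s$ leads to $(t,r+\mathit{rew}(s,\alpha))$ with probability $P(s,\alpha,t)$.
- A border state $(s,r)$ has one action. With probability $1-p_s$ it returns to $(s_{\mathit{init}},0)$. With probability $p_s$ it enters a new trap with payoff $r+e_s/p_s$. This trap is omitted if $p_s=0$.

There are no other rewards in $\mathcal N$.

**Proposition 4.2.** *$\mathbb{CE}^{\max}$ is the maximal expected payoff of a proper scheduler in $\mathcal N$. An optimal memoryless deterministic proper scheduler of $\mathcal N$, followed by $\mathfrak M$ from reward $\wp$ on, attains $\mathbb{CE}^{\max}$ in $\mathcal M$.*

*Proof.* For a proper scheduler $\sigma$ of $\mathcal M$, let $\hat\sigma$ run $\sigma$ in $\mathcal N$, starting afresh after each return. The rounds are independent and identically distributed, and each reaches a border state $(s,r)$ almost surely. A round ends in a trap with probability $\mathbb E[p_s]=y^{\sigma'}$. Its expected payoff is $\mathbb E[rp_s+e_s]=\mathit{PE}^{\sigma'}$. So $\hat\sigma$ is proper exactly if $y^{\sigma'}>0$, and then its expected payoff is
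$$\sum_{i\geq0}\big(1-y^{\sigma'}\big)^i\,\mathit{PE}^{\sigma'}=\mathbb{CE}^{\sigma'}.\tag{1}$$

Since $p_{s_{\mathit{init}}}>0$, always choosing the action of $\mathfrak M$ is proper from every state of $\mathcal N$. So Fact 2.2 gives an optimal memoryless deterministic proper scheduler $\nu$, with some value $v$. By (1) and Proposition 4.1, $v\geq\mathbb{CE}^{\max}$.

Conversely, let $\sigma$ choose $\nu(s,r)$ in state $s$ with reward $r<\wp$, and follow $\mathfrak M$ afterwards. As $\nu$ reaches a border state almost surely, $\sigma$ is proper. Moreover $\sigma'=\sigma$ and $\hat\sigma=\nu$. Hence $y^\sigma>0$, and (1) gives $\mathbb{CE}^\sigma=v$. ∎

The number $\wp$ is computed in polynomial time, so $\mathcal N$ has at most exponential size. This proves Theorem 3. The algorithm uses Fact 2.2 five times: on polynomial-size instances for $z$, $K$, $p$ and $e$, and once on $\mathcal N$.

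**Threshold problem.** Computing $\mathbb{CE}^{\max}$ and comparing it with $\vartheta$ decides all four variants in exponential time.

For the acyclic case and the lower bounds, define
$$V(s,x)=\sup_{\sigma\text{ proper}}\big(x\,y_s^\sigma+\mathit{PE}^\sigma_s\big).$$
A scheduler with $y_s^\sigma=0$ contributes 0. Therefore
$$\mathbb{CE}^{\max}>\vartheta\iff V(s_{\mathit{init}},-\vartheta)>0.\tag{2}$$
We have $V(\mathit{goal},x)=x$ and $V(\mathit{fail},x)=0$. For the other states, conditioning on the first step gives
$$V(s,x)=\max_\alpha\sum_tP(s,\alpha,t)\,V\big(t,x+\mathit{rew}(s,\alpha)\big).\tag{3}$$

**Acyclic MDPs.** Let $\mathcal M$ be acyclic. Let $d$ be the denominator of $\vartheta$, and $D$ the product of the denominators of all transition probabilities. The probability of every path is a multiple of $1/D$.

Evaluate $V(s_{\mathit{init}},-\vartheta)$ recursively by (3). The depth is at most $|S|$. All values are multiples of $1/(dD)$ with absolute value at most $|\vartheta|+|S|W$. So (2) is decidable in polynomial space.

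As a deterministic scheduler is optimal, $\mathbb{CE}^{\max}$ is a fraction with denominator at most $D$. Consequently,
$$\mathbb{CE}^{\max}\geq\vartheta\iff\mathbb{CE}^{\max}>\vartheta-\frac1{dD}.\tag{4}$$
With complementation, this puts all four variants in PSPACE. The matching lower bounds are proved in Appendix B.

## 5 Conclusion

Restarting computes conditional expected rewards exactly, provided that only successful attempts are paid. The counter that this requires is bounded by looking at a single decision: the first that gives up avoiding the goal (Proposition 3.2), or the first at a high reward level that sacrifices goal probability (Proposition 4.1). The existence and the form of optimal schedulers then follow from the classical theory. By Theorem 2, exponential time is unavoidable in general.

## Appendix A. Normal form transformation

*Proof of Lemma 3.1.* The construction has three steps.

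1. Add to the states two bits that record whether $F$ and $G$ have been visited, the current state included. Set all rewards to 0 once the $F$-bit is set. Merge the states with both bits set into a trap $\mathit{goal}$.
2. Let $A$ be the largest set of states with unset $G$-bit in which each state is a trap or has an action with all successors in $A$. Give each state of $A$ a new action *quit*, which leads to a new trap $\mathit{fail}$ with reward 0.
3. Delete the states from which no scheduler reaches $\{\mathit{goal},\mathit{fail}\}$ almost surely, the pairs that may lead to them, and then the unreachable states. Set the rewards to 0 in states that cannot reach $\mathit{goal}$.

These steps take polynomial time and preserve acyclicity. After step 1, a scheduler $\sigma$ is admissible exactly if $y^\sigma>0$ and almost every path that sets the $G$-bit reaches $\mathit{goal}$. Its conditional expectation is then $\mathit{PE}^\sigma/y^\sigma$. A scheduler that reaches $\{\mathit{goal},\mathit{fail}\}$ almost surely uses nothing deleted in step 3, and that step leaves its rewards on paths to $\mathit{goal}$ unchanged.

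Let $\sigma$ be admissible. Let $\sigma_k$ follow $\sigma$, but quit in a state of $A$ if that state was a trap or at least $k$ steps have passed. Almost every $\sigma$-path that misses $\mathit{goal}$ leaves the $G$-bit unset. By Fact 2.1, it almost surely ends in a trap or an end component with unset $G$-bit, and these lie in $A$. So $\sigma_k$ reaches $\{\mathit{goal},\mathit{fail}\}$ almost surely.

The $\sigma_k$-paths to $\mathit{goal}$ are $\sigma$-paths with unchanged probabilities. They form sets that increase with $k$ and exhaust the $\sigma$-paths to $\mathit{goal}$. By monotone convergence, $y^{\sigma_k}\to y^\sigma>0$ and $\mathbb{CE}^{\sigma_k}\to\mathbb{CE}^\sigma$, also when this limit is infinite. In particular $s_{\mathit{init}}$ and $\mathit{goal}$ survive step 3, and (N1)–(N3) hold.

Conversely, let $\sigma$ be a proper scheduler of the new MDP with $y^\sigma>0$. Follow $\sigma$, but instead of quitting, stay in $A$ from then on. Almost every path either reaches $\mathit{goal}$ as before or never visits $G$. This scheduler is admissible and has conditional expectation $\mathbb{CE}^\sigma$. Its additional memory consists of the two bits and one bit for having quit. ∎

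## Appendix B. Hardness of the threshold problem

### B.1 Countdown games

A *countdown game* has a finite set $Q$ of nodes, directed edges with positive integer weights in binary, and an initial configuration $(q_0,T)$ with $T\geq1$. In configuration $(q,c)$, the player picks a weight $w\leq c$ of an edge leaving $q$. The opponent picks a *$w$-successor* $q'$, that is, the target of an edge of weight $w$ leaving $q$. Play continues in $(q',c-w)$. The player wins exactly if the counter reaches 0.

**Lemma B.1.** *Deciding whether the player wins is EXPTIME-hard, and PSPACE-hard for acyclic games.*

*Proof.* The first claim is proved in [9]. For the second, we use quantified subset sum, which is PSPACE-complete [14, Lemma 4]. Given natural numbers $k_0,\dots,k_m$ in binary, with $m$ even, it asks whether
$$\exists b_1\,\forall b_2\cdots\exists b_{m-1}\,\forall b_m\in\{0,1\}:\quad\sum_{i=1}^m b_ik_i=k_0 .$$
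Let $L=1+k_1+\dots+k_m$, and take nodes $q_0,\dots,q_m$. For odd $i$, join $q_{i-1}$ to $q_i$ by edges of weights $L$ and $L+k_i$. For even $i$, join them by two paths of length two, with weights $L,L$ and $L,L+k_i$. The player thus chooses $b_i$ for odd $i$, and the opponent for even $i$.

Put $T=\frac{3m}2L+k_0$. The counter can reach 0 only in $q_m$, and it does so exactly if $\sum_i b_ik_i=k_0$. ∎

### B.2 The reduction

**Lemma B.2.** *From a countdown game one can construct in polynomial time an MDP with $F=G=\{\mathit{goal}\}$ and an integer $\vartheta$ such that the player wins exactly if $\mathbb{CE}^{\max}\geq\vartheta$. If the game is acyclic, so is the MDP.*

*Proof.* We bound the value of the MDP by a parabola in the weight $r$ spent so far. Stopping will earn the tangent to this parabola at $r=T$, so that stopping at any other time incurs a loss.

We may assume that all weights are at most $T$. Let $N$ be the least power of two with $N\geq2T+|Q|$, and put $\vartheta=5N^2$. We attach rewards to individual outcomes of an action, which is implemented by intermediate states.

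*The lottery.* From a state $\ell$, a chain of $\log_2N$ fair coin tosses earns the reward $4Nu$, with $u$ uniform in $\{0,\dots,N-1\}$. The scheduler then chooses between $\mathit{goal}$ and $\mathit{fail}$. For every integer $j$,
$$V\big(\ell,\,4N(j-N)+2N\big)=\sum_{i=j-N+1}^{j}\max\{0,\,4i-2\}=:2j^2-\varepsilon(j).\tag{5}$$
Since $\sum_{i=1}^j(4i-2)=2j^2$ for $j\geq 0$, the number $\varepsilon(j)$ is a non-negative even integer. It vanishes exactly for $0\leq j\leq N$.

*The game states.* Each node $q$ is a state, and $q_0$ is initial. In $q$, the action *stop* leads to $\mathit{goal}$ with reward $\vartheta-T^2$. For each weight $w$ of an edge leaving $q$, there is also an action with these outcomes:

| Probability | Reward | Next state |
|---|---|---|
| $1/2$ | $4Nw$ | a uniformly random $w$-successor of $q$ |
| $1/4$ | $\vartheta+2N-4N(T+w)$ | $\ell$ |
| $1/4$ | $\vartheta-2(N-T)^2-4w(N+w)$ | $\mathit{goal}$ |

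All rewards are non-negative integers, because $w\leq T\leq N/2$. The MDP has no end component, and is acyclic if the game is. Every scheduler is proper and reaches $\mathit{goal}$ with probability at least $1/4$. Therefore
$$\mathbb{CE}^{\max}\geq\vartheta\iff V(q_0,-\vartheta)\geq0.\tag{6}$$

*The parabola.* Let $\psi(r)=4Nr+(T-r)^2-T^2$. Expanding both sides shows
$$\psi(r)=\tfrac12\psi(r+w)+\tfrac14\cdot2(N+r-T-w)^2+\tfrac14\Big(4Nr-2(N-T)^2-4w(N+w)\Big).\tag{7}$$
The three terms correspond to the three rows of the table. For $r\in\mathbb N$, define the loss
$$\Delta(q,r)=\psi(r)-V(q,\,4Nr-\vartheta).$$
Stopping has value $4Nr-T^2$. So (3), (5) and (7) give
$$\Delta(q,r)=\min\Big\{(T-r)^2,\ \min_w\Big[\tfrac14\,\varepsilon(N+r-T-w)+\tfrac12\operatorname*{avg}_{q'}\Delta(q',r+w)\Big]\Big\},\tag{8}$$
where the average is over the $w$-successors of $q$.

As $V(q,4Nr-\vartheta)\leq4Nr+K$, the infimum $\eta$ of all losses is finite. By (8), $\eta\geq\min\{0,\eta/2\}$, so all losses are non-negative. We now read off from (8) where the loss vanishes.

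- For $r>2T$, both $(T-r)^2$ and every $\varepsilon$-term are positive, so $\Delta(q,r)>0$. Downward induction extends this to all $r>T$.
- For $r=T$, we have $\Delta(q,r)=0$.
- For $r<T$, every $\varepsilon$-term vanishes. So $\Delta(q,r)=0$ exactly if there is a weight $w\leq T-r$ at $q$ with $\Delta(q',r+w)=0$ for all $w$-successors $q'$.

The last two items are the recursion that defines the winning configurations $(q,T-r)$. Since $\psi(0)=0$, we have $V(q_0,-\vartheta)=-\Delta(q_0,0)$. The claim follows from (6). ∎

Lemmas B.1 and B.2 give both lower bounds for the comparison $\geq$. For acyclic MDPs, (4) transfers hardness to $>$, and complementation covers $<$ and $\leq$. This completes the proof of everything asserted in Theorems 1–3 of [3].

**Remark B.3.** An independent reduction is of use for a further reason. In [3, Appendix I], the last estimate in the proof of Claim 3 replaces $R+X-\vartheta$ by $X$, in the notation used there. The first quantity is below $1/2$, while $X=m2^K$, and we do not see how to justify this step. Lemma B.2 confirms the result stated there.

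### B.3 Strict thresholds in cyclic MDPs

It remains to prove EXPTIME-hardness for $>$, and hence for $\leq$.

By (8), a positive loss $\Delta(q,r)$ is at least $1/2$, or at least $1/(2|Q|)$ times a positive loss with larger $r$. For $r>2T$ the first alternative holds. So a positive $\Delta(q_0,0)$ is at least
$$\tfrac12(2|Q|)^{-(2T+1)}\ \geq\ 2^{-k},\qquad\text{where } k=1+|Q|(2T+1)\leq\vartheta .$$

Add the state $b$ of Example 1.1 to the MDP. It satisfies
$$V(b,1-k)=\max_{i\geq0}\,2^{-i}(i+1-k)=2^{-k}.$$
Add also a new initial state that moves, each with probability $1/2$, to $q_0$ with reward 0 or to $b$ with reward $\vartheta+1-k$. Then
$$V(s_{\mathit{init}},-\vartheta)=\tfrac12\big(2^{-k}-\Delta(q_0,0)\big),$$
which is positive exactly if the player wins. By (2), this finishes the proof of Theorem 2. ∎
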